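# A short proof of the weight part of Serre's conjecture for GL(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gee, Liu and Savitt completed the proof of the weight part of Serre's conjecture over totally real fields by proving a local equality $W^{\rm cris}=W^{\rm expl}$. We give a short proof of that equality for every $p>2$, every finite extension of $\mathbb Q_p$, and every two-dimensional mod $p$ representation.

## 1. Introduction

### 1.1 The theorem

Let $p>2$. Let $K/\mathbb Q_p$ be finite, with ramification index $e$, inertia group $I_K$, and residue field $k$ of order $q=p^f$. Number the embeddings $\bar\kappa_i:k\to\overline{\mathbb F}_p$ by $i\in\mathbb Z/f$, so that $\bar\kappa_{i+1}^p=\bar\kappa_i$. Let $S_i$ be the set of the $e$ embeddings $K\to\overline{\mathbb Q}_p$ inducing $\bar\kappa_i$, and fix $\kappa_i\in S_i$.

Let $\omega_i$ be the fundamental character attached to $\bar\kappa_i$, and write $\omega^t=\prod_i\omega_i^{t_i}$. For the unramified quadratic extension $K_2$ we similarly have $\omega'_j$, $j\in\mathbb Z/2f$, with $\omega_j=\omega'_j\omega'_{j+f}$. The cyclotomic character $\varepsilon$ has Hodge–Tate weight $1$.

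A Serre weight is a representation of $\mathrm{GL}_2(k)$ of the form
$$\sigma=\bigotimes_i\big({\det}^{b_i}\otimes\mathrm{Sym}^{r_i-1}k^2\big)\otimes_{k,\bar\kappa_i}\overline{\mathbb F}_p,\qquad 1\le r_i\le p,$$
with $0\le b_i\le p-1$ not all equal to $p-1$. Put
$$h_i=r_i+e-1.$$
A crystalline representation has *type $\sigma$* if its Hodge–Tate weights are $\{b_i,b_i+r_i\}$ at each $\kappa_i$ and $\{0,1\}$ at all other embeddings.

Let $V$ be a continuous two-dimensional $\overline{\mathbb F}_p$-representation of $G_K$. The set $W^{\rm cris}(V)$ consists of those $\sigma$ for which $V$ has a crystalline lift of type $\sigma$. The set $W^{\rm expl}(V)$ is defined as follows.

* If $V$ is reducible, then $\sigma\in W^{\rm expl}(V)$ when $V$ has an upper triangular crystalline lift of type $\sigma$.
* If $V$ is irreducible, then $\sigma\in W^{\rm expl}(V)$ when $V=\mathrm{Ind}_{G_{K_2}}^{G_K}\xi$ with $\xi|_{I_K}=\prod_j(\omega'_j)^{b_j+t_j}$, for integers $t_j$ satisfying
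$$t_j\ge0,\qquad t_j+t_{j+f}=h_j,\qquad \max(t_j,t_{j+f})\ge r_j.\tag{1}$$

Condition (1) is the "balanced subset" condition of [GLS15, §4.1]. To see this, put in $J$ one index from each pair $\{j,j+f\}$ having $t_j\ge r_j$, and set $x_j=t_j-r_j$.

**Theorem 1.** *For every $V$, we have $W^{\rm cris}(V)=W^{\rm expl}(V)$.*

**Theorem 2.** *Let $F$ be totally real, and let $\bar\rho:G_F\to\mathrm{GL}_2(\overline{\mathbb F}_p)$ be continuous and modular. Assume that $\bar\rho|_{G_{F(\zeta_p)}}$ is irreducible and, if $p=5$, that its projective image is not $A_5$. Then $\bar\rho$ is modular of weight $\bigotimes_{v|p}\sigma_v$ if and only if $\sigma_v\in W^{\rm expl}(\bar\rho|_{G_{F_v}})$ for all $v|p$.*

As in [GLS15], modularity of a given weight may be taken on any quaternion algebra compatible with $\bar\rho$ that is split above $p$ and at no more than one infinite place.

Theorem 2 follows from Theorem 1 exactly as in [GLS15]. Gee and Kisin [GK, Cors. 4.5.7 and 5.5.4, as numbered in GLS15] define sets $W^{\rm BT}(V)$, independent of the $\kappa_i$, satisfying
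$$W^{\rm expl}(V)\subseteq W^{\rm BT}(V)\subseteq W^{\rm cris}(V),$$
and they prove Theorem 2 with $W^{\rm BT}$ in place of $W^{\rm expl}$. Theorem 1 shows that the three sets coincide, and hence also that none depends on the $\kappa_i$.

### 1.2 Previous work

The conjecture is due to Serre, Buzzard–Diamond–Jarvis, Schein and Gee. Barnet-Lamb–Gee–Geraghty, Gee–Kisin and Newton reduced it to Theorem 1. Gee, Liu and Savitt proved Theorem 1 for unramified $K$ in [GLS14] and in general in [GLS15]. Wang extended their method to $p=2$.

Bartlett has recast and extended the underlying results on Kisin modules [Ba1, Ba2]. For unramified $K$, there are Sen-theoretic and prismatic approaches to those results, by Gao–Liu, Pham and Bhatt–Gee–Kisin. Calegari–Emerton–Gee–Mavrides, Steinmetz and Bartlett–Steinmetz made the weight sets more explicit.

The simplest complete proof of Theorem 1 that I know is still that of [GLS15]. I could not consult the literature, so this comparison and the reference numbers are from memory.

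### 1.3 What is new

The theorems are those of [GLS15]. The contribution here is to replace each of the four long parts of their proof.

| In [GLS15] | Here |
|---|---|
| Multi-indexed filtrations, monodromy estimates and a structure theorem (§2) | One divisibility, read off from the commutation of $\varphi$ with one Galois element (§3) |
| Combinatorial case analysis for irreducible $V$ (§3) | A valuation that gives (1) directly (§4) |
| Normal forms, comparison of extensions and an algorithm for maximal models (§§5.1–5.3) | A coordinatewise minimum and rank–nullity (§5.1) |
| Uniqueness and transport of $(\varphi,\hat G)$-structures (§6.1) | Varying the uniformiser, which leaves two classical boundary cases (§5.3) |

I keep from [GLS15] the strategy of bounding extension classes by an extremal pair of rank-one modules and comparing with a Bloch–Kato dimension. Condition (G2) below appears there as a consequence of the structure theorem. Working directly with the Galois action, and computing extensions by a two-term complex, are in the spirit of Bartlett's work. All uniformisers are also used simultaneously, for another purpose, in the Gee–Liu appendix to Emerton and Gee's book on moduli of $(\varphi,\Gamma)$-modules.

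No result of [GLS15] is used. The proof of Theorem 1 needs only standard local Galois cohomology and the general facts in §2.

## 2. Standard facts

Let $E/\mathbb Q_p$ be a sufficiently large finite extension, with integers $\mathcal O$, uniformiser $\varpi$ and residue field $\mathbb F$. Put $R=\mathbb F[[u]]$, and let $v$ be the $u$-adic valuation.

Choose a uniformiser $\pi$ of $K$, with minimal polynomial $P(u)$ over $W(k)$, and a compatible system $\pi^\flat=(\pi_n)$ of $p^n$-th roots of $\pi$. Put $K_\infty=\bigcup K(\pi_n)$ and $G_\infty=G_{K_\infty}$.

Let $C$ be the completion of $\overline K$, and let $A_{\inf}=W(\mathcal O_C^\flat)$. Embed $\mathfrak S=W(k)[[u]]$ in $A_{\inf}$ by $u\mapsto[\pi^\flat]$. Put $\mu=[\epsilon]-1$, where $\epsilon=(1,\zeta_p,\dots)$ is a compatible system of primitive $p$-power roots of unity. Both $P(u)$ and $\mu/\varphi^{-1}(\mu)$ generate the kernel of $A_{\inf}\to\mathcal O_C$.

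**(F1) Crystalline characters.** A character $\chi:G_K\to\mathbb F^\times$ has a crystalline lift with weights $(n_\kappa)$ if and only if $\chi|_{I_K}=\omega^t$, where $t_i=\sum_{\kappa\in S_i}n_\kappa$. This is Lubin–Tate theory. For a crystalline character $\psi\ne1$, the space $H^1_f(G_K,E(\psi))$ of crystalline extensions has dimension equal to the number of embeddings at which $\psi$ has positive weight [BK, Cor. 3.8.4].

**(F2) Étale $\varphi$-modules** [Fo]. The functor
$$M(V)=\big(V^\vee\otimes_{\mathbb F_p}k((u))^{\rm sep}\big)^{G_\infty}$$
is an exact anti-equivalence from $\mathbb F$-representations of $G_\infty$ to étale $\varphi$-modules. Such a module is a family of $\mathbb F((u))$-spaces $M_i$, $i\in\mathbb Z/f$, with maps $\varphi:M_{i-1}\to M_i$. These maps have invertible matrices and are semilinear for the $\mathbb F$-linear substitution $u\mapsto u^p$.

For $t\in\mathbb Z^f$, let $\alpha(t)\in\mathbb Q^f$ be the unique solution of
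$$t_i=p\alpha_{i-1}-\alpha_i.$$
Explicitly, $(q-1)\alpha_i(t)=\sum_{j=1}^fp^{f-j}t_{i+j}$, so $\omega^t=\omega_i^{(q-1)\alpha_i(t)}$. Thus $\omega^t=\omega^{t'}$ exactly when $\alpha(t)-\alpha(t')\in\mathbb Z^f$.

A basis $(\mathbf e_i)$ of a rank-one module has *exponent $t$* if $\varphi(\mathbf e_{i-1})\in\mathbb F^\times u^{t_i}\mathbf e_i$ for all $i$. For a character $\chi$ of $G_K$, the module $M(\chi)$ has such a basis exactly when $\chi|_{I_K}=\omega^t$. *Rescaling* $\mathbf e_i$ to $u^{n_i}\mathbf e_i$ adds $n$ to $\alpha(t)$.

**(F3) Kisin modules.** Let $T$ be a stable $\mathcal O$-lattice in a crystalline representation with nonnegative weights. There is a $\varphi$-stable finite free $\mathfrak S\otimes_{\mathbb Z_p}\mathcal O$-submodule $\mathfrak M=\bigoplus_i\mathfrak M_i$ of $T^\vee\otimes_{\mathbb Z_p}W(C^\flat)$ such that
$$\mathfrak M\otimes_{\mathfrak S}W(C^\flat)=T^\vee\otimes_{\mathbb Z_p}W(C^\flat)$$
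and the following hold.

* **(a)** Reduction modulo $\varpi$ identifies $(\mathfrak M/\varpi)[1/u]$ with $M(T/\varpi)$.
* **(b)** The matrix of $\varphi:\mathfrak M_{i-1}\to\mathfrak M_i$ over $\mathcal O[[u]]$ becomes invertible on inverting $\prod_{\kappa\in S_i}(u-\kappa(\pi))$. For $\kappa\in S_i$, its elementary divisors over $E[[u-\kappa(\pi)]]$ are the $(u-\kappa(\pi))^n$, where $n$ runs through the weights at $\kappa$.
* **(c)** For the diagonal action of any $g\in G_K$,
$$(g-1)\mathfrak M\subseteq u\,\varphi^{-1}(\mu)\,(\mathfrak M\otimes_{\mathfrak S}A_{\inf}).$$

Parts (a) and (b) are from [Ki, §§1.2, 1.3, 2.1]. Part (c) is [GLS14, Prop. 5.9], in the form given in [Ba1, Thm. 2.1.12]. These statements hold in every dimension, for all nonnegative weights and any ramification. They predate [GLS15], which also relies on them.

**First reductions.** Twisting by a crystalline character, we assume from now on that all $b_i=0$.

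The inclusion $W^{\rm expl}\subseteq W^{\rm cris}$ is tautological for reducible $V$. For irreducible $V$, condition (1) lets us distribute the two weights at each $\kappa$ between its two extensions to $K_2$ so that the weights above the index $j$ sum to $t_j$. Lift $\xi$ with these weights by (F1), and induce.

It remains to prove $W^{\rm cris}\subseteq W^{\rm expl}$.

## 3. The key divisibility

Let $M$ be an étale $\varphi$-module of rank two. A $\varphi$-stable family of $R$-lattices $\mathfrak L_i\subset M_i$ is *good* if the matrices $\Phi_i$ of $\varphi:\mathfrak L_{i-1}\to\mathfrak L_i$ satisfy:

* **(G1)** $v(\det\Phi_i)=h_i$.
* **(G2)** Modulo $u^{r_i}$, the matrix $\Phi_i$ kills a nonzero constant vector in $\mathbb F^2$.

These conditions do not depend on the bases. Indeed, a change of bases replaces $\Phi_i$ by $U^{-1}\Phi_i\varphi(U')$, the matrix $\varphi(U')$ is constant modulo $u^p$, and $r_i\le p$.

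**Proposition 3.** *If $T$ is a lattice in a crystalline representation of type $\sigma$, then $\mathfrak M/\varpi$ is a good lattice in $M(T/\varpi)$.*

*Proof.* Fix $i$. Put $r=r_i$ and $X=u-\kappa_i(\pi)$, so that $\mathcal O[[u]]=\mathcal O[[X]]$. Let $\Phi$ be the matrix of $\varphi:\mathfrak M_{i-1}\to\mathfrak M_i$. By (b), its determinant is a unit times $X^r\prod_{\kappa\in S_i\setminus\{\kappa_i\}}(u-\kappa(\pi))$. This gives (G1).

The elementary divisors of $\Phi$ over $E[[X]]$ are $1$ and $X^r$. So its kernel over $E[X]/X^r$ is generated by one unimodular vector, which also generates the kernel after any base change. Since $\mathrm{GL}_2(\mathcal O)$ is transitive on lines in $E^2$, after a constant change of basis of $\mathfrak M_{i-1}$ we may take this vector to be
$$\binom{\gamma}{1},\qquad \gamma=\sum_{n=1}^{r-1}\gamma_nX^n,\quad\gamma_n\in E.$$

It suffices to prove that every $\gamma_n$ lies in $\varpi\mathcal O$. For then $\Phi\binom\gamma1\in X^r\mathcal O[[X]]^2$, and reducing modulo $\varpi$ gives (G2).

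*The coefficient ring.* Put $A=A_{\inf}\otimes_{W(k),\kappa_i}\mathcal O$ and $B=A[1/p]/X^r$. The ring $A$ is $\varpi$-torsion-free, and $u$ lies in its Jacobson radical. In $A/\varpi=\mathcal O_C^\flat\otimes_k\mathbb F$, the element $X=u$ is neither a unit nor a zero divisor. In particular,
$$A\cap X^nA[1/p]=X^nA\quad\text{for all }n.\tag{2}$$

Since $X\mid P(u)\mid\mu$ in $A$, we can write
$$u\mu=\eta X,\qquad \eta=(\text{unit})\cdot u\,\varphi^{-1}(\mu)\cdot P(u)/X\in uA.$$
In $A[1/p]/X$, the factor $u\varphi^{-1}(\mu)$ becomes $\pi(\zeta_p-1)\in C^\times$, and $P(u)/X$ becomes $\kappa_i(P'(\pi))\in E^\times$. Hence $\eta$ is a unit in $B$.

*The Galois action.* The polynomials $Y^{p^n}-\pi$ are irreducible over $K$, so some $g\in G_K$ satisfies $g(u)=[\epsilon]u$. Then $g(X)=(1+\eta)X$, so $g$ acts on $B$.

Let $G$ and $G'$ be the matrices of $g$ in our bases of $\mathfrak M_{i-1}$ and $\mathfrak M_i$. By (c), $G'$ has entries in $A$, and $\varphi(G)=1+u^p\mu Z$ with $Z\in M_2(A)$. Since $g$ commutes with $\varphi$,
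$$G'\,g(\Phi)=\Phi\,(1+u^p\mu Z).$$
Over $B$, the matrix $g(\Phi)$ kills $\binom{g\gamma}1$. So $(1+u^p\mu Z)\binom{g\gamma}1$ is killed by $\Phi$, and is therefore a multiple of $\binom\gamma1$. Multiplying by the row $(1,-\gamma)$ gives
$$g\gamma-\gamma=u^p\mu\,Q,\qquad Q=(-1,\gamma)\,Z\binom{g\gamma}{1}.$$
Divide by $\eta$, and put $[n]=\sum_{j=0}^{n-1}(1+\eta)^j$. We obtain
$$\sum_{n=1}^{r-1}[n]\,\gamma_nX^n=u^{p-1}XQ\quad\text{in }B.\tag{3}$$
Each $[n]$ here is a unit of $A$, because $[n]\equiv n\pmod\eta$ and $n<p$.

*Conclusion.* Suppose that some $\gamma_n\notin\varpi\mathcal O$, and take the least such $n$. Reduce (3) modulo $X^{n+1}$. The right side then involves only $\gamma_1,\dots,\gamma_{n-1}$, which are integral. So it is represented by an element of
$$u^{p-1}XA\subseteq\varpi A+X^pA\subseteq\varpi A+X^{n+1}A.$$
The terms of index less than $n$ on the left lie in $\varpi A$. Since $[n]^{-1}\gamma_n^{-1}\in A$, we get
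$$X^n\in\varpi A+X^{n+1}A[1/p].$$
By (2), this gives $u^n\in u^{n+1}(A/\varpi)$, a contradiction. ∎

## 4. The irreducible case

Let $V$ be irreducible with $\sigma\in W^{\rm cris}(V)$. By Proposition 3, $M=M(V)$ contains a good lattice $\mathfrak L$.

Write $V=\mathrm{Ind}\,\xi$. Then $M$ is the restriction of scalars of the rank-one module attached to $\xi$ over $K_2$. Choose a basis $(\mathbf e_j)_{j\in\mathbb Z/2f}$ of that module, of some exponent $t$, and put $\alpha=\alpha(t)$. Thus $\mathbf e_j,\mathbf e_{j+f}$ is a basis of $M_j$, where the indices of $M$ and $\mathfrak L$ are read modulo $f$.

Irreducibility gives $\xi\ne\xi^q$ on inertia, which means that
$$\alpha_j-\alpha_{j+f}\notin\mathbb Z.\tag{4}$$
Define a valuation on each $M_j$ by
$$w(a\mathbf e_j+b\mathbf e_{j+f})=\min\big(v(a)+\alpha_j,\ v(b)+\alpha_{j+f}\big).$$
It satisfies $w(\varphi\mathbf z)=p\,w(\mathbf z)$, and it is unchanged by rescaling the $\mathbf e_j$.

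Rescale so that, for every $j$, the number $\alpha_j$ is the least value of $w$ on $\mathfrak L_j$ in the coset $\alpha_j+\mathbb Z$. We show that the resulting exponent $t$ satisfies (1).

Choose $\mathbf x_j\in\mathfrak L_j$ with $w(\mathbf x_j)=\alpha_j$. By (4),
$$w(a\mathbf x_j+b\mathbf x_{j+f})=\min\big(v(a)+\alpha_j,\ v(b)+\alpha_{j+f}\big).$$
It follows that $\mathbf x_j,\mathbf x_{j+f}$ is a basis of $\mathfrak L_j$. Otherwise $\mathfrak L_j$ would contain a nonzero combination with $a,b\in u^{-1}\mathbb F[u^{-1}]$, contradicting minimality.

Express $\mathbf x_j,\mathbf x_{j+f}$ in terms of $\mathbf e_j,\mathbf e_{j+f}$. The diagonal entries of this matrix are units. The other two have valuations greater than $\alpha_j-\alpha_{j+f}$ and $\alpha_{j+f}-\alpha_j$. So the determinant is a unit, and $\mathbf e_j\wedge\mathbf e_{j+f}$ generates $\bigwedge^2\mathfrak L_j$. Now (G1) gives
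$$t_j+t_{j+f}=h_j.$$

Finally, suppose that $\mathbf z\in M_{j-1}$ has $w(\mathbf z)=\alpha_{j-1}$ and $\varphi(\mathbf z)\in u^n\mathfrak L_j$. Then
$$w(u^{-n}\varphi\mathbf z)=\alpha_j+t_j-n,$$
so minimality gives $t_j\ge n$. Taking $\mathbf z=\mathbf x_{j-1}$ shows that $t_j\ge0$.

By (G2), some nonzero $\mathbf z\in\mathbb F\mathbf x_{j-1}+\mathbb F\mathbf x_{j-1+f}$ has $\varphi(\mathbf z)\in u^{r_j}\mathfrak L_j$. Its valuation is $\alpha_{j-1}$ or $\alpha_{j-1+f}$, so $t_j\ge r_j$ or $t_{j+f}\ge r_j$.

This proves (1). Since $\xi|_{I_K}=\prod_j(\omega'_j)^{t_j}$, we have $\sigma\in W^{\rm expl}(V)$. ∎

## 5. The reducible case

Suppose that $\sigma\in W^{\rm cris}(V)$ and that there is an exact sequence
$$0\to\chi_1\to V\to\chi_2\to0.$$
Put $\chi=\chi_1\chi_2^{-1}$ and $\delta=\dim H^0(G_K,\chi)$. Since $\chi$ has order prime to $p$, we also have $\delta=\dim H^0(G_\infty,\chi)$. Applying (F1) to the determinant of a lift gives $\chi_1\chi_2|_{I_K}=\omega^h$.

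Let $L\subseteq H^1(G_K,\chi)$ be the set of classes whose underlying representation has a crystalline lift of type $\sigma$ over $\mathcal O$. It contains the class of $V$. We show that every class in $L$ has an upper triangular crystalline lift of type $\sigma$.

### 5.1 An upper bound

Choose bases $(\mathbf e_i)$ of $M(\chi_2)$ and $(\mathbf f_i)$ of $M(\chi_1)$, of exponents $t$ and $s$. Given an extension
$$0\to M(\chi_2)\to M\to M(\chi_1)\to0,$$
lift the $\mathbf f_i$ to $M$. The Frobenius matrices are then
$$\lambda_i\begin{pmatrix}\nu_iu^{t_i}&y_i\\0&u^{s_i}\end{pmatrix},\qquad y_i\in\mathbb F((u)),\tag{5}$$
where $\lambda_i,\nu_i\in\mathbb F^\times$ do not depend on the extension. Changing the lifts by $z_i\mathbf e_i$ adds $\partial z$ to $y$, where
$$\partial:\mathbb F((u))^f\to\mathbb F((u))^f,\qquad(\partial z)_i=\nu_iu^{t_i}\varphi(z_{i-1})-u^{s_i}z_i.$$
By (F2), $\operatorname{coker}\partial=H^1(G_\infty,\chi)$ and $\dim\ker\partial=\delta$.

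Call $t\in\mathbb Z^f$ *admissible* if $\omega^t=\chi_2|_{I_K}$ and $t_i\in[0,e-1]\cup[r_i,h_i]$ for all $i$. For such $t$, put $Y(t)=\prod_iY_i(t)$, where
$$Y_i(t)=\begin{cases}R&\text{if }t_i\ge r_i,\\ \mathbb Fu^{t_i}+u^{r_i}R&\text{if }t_i<r_i.\end{cases}$$

**Lemma 4.** *Suppose that $M$ contains a good lattice. After rescaling the two bases and choosing suitable lifts, $t$ is admissible, $s=h-t$, and $y\in Y(t)$.*

*Proof.* Rescale and lift so that $\mathbf e_i,\mathbf f_i$ is a basis of the lattice. Then (5) is integral, and (G1) gives $s=h-t$. If $t_i<r_i$, the vector in (G2) has nonzero second coordinate. Hence $y_i\in\mathbb Fu^{t_i}+u^{r_i}R$ and $s_i\ge r_i$. The latter inequality says that $t_i\le e-1$. ∎

Applied to $M(V)$, this shows that admissible tuples exist.

**Lemma 5.** *There is an admissible $t$ such that $\alpha(t)\le\alpha(t')$ coordinatewise for every admissible $t'$.*

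*Proof.* There are finitely many admissible tuples, so it suffices to prove closure under minima. Let $t,t'$ be admissible, with $\alpha=\alpha(t)$ and $\alpha'=\alpha(t')$. Since $\alpha-\alpha'$ is integral, $\min(\alpha,\alpha')=\alpha(t'')$ for an integral $t''$ with $\omega^{t''}=\omega^t$.

We have $t''_i\in\{t_i,t'_i\}$ unless $\alpha-\alpha'$ has strictly opposite signs at $i-1$ and $i$. In that case, say $\alpha_{i-1}<\alpha'_{i-1}$ and $\alpha_i>\alpha'_i$. Then
$$0\le t_i<t''_i=p\alpha_{i-1}-\alpha'_i\le t'_i-p\le e-1.$$
So $t''$ is admissible. ∎

Fix this $t$, and put $s=h-t$. Note that $t_i<r_i$ implies $s_i\ge r_i$. Define
$$d=\sum_i\dim_{\mathbb F}Y_i(t)/u^{s_i}R=\sum_{t_i\ge r_i}s_i+\sum_{t_i<r_i}(e-t_i).$$
Neither $t$ nor $d$ depends on $\pi^\flat$.

**Proposition 6.** *For every choice of $\pi^\flat$, the image of $L$ under $\mathrm{res}:H^1(G_K,\chi)\to H^1(G_\infty,\chi)$ lies in a subspace of dimension at most $d+\delta$.*

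*Proof.* Fix bases of exponents $t$ and $s$. We first show that every class in $\mathrm{res}(L)$ is represented by an element of $Y(t)$.

By Proposition 3 and Lemma 4, the class is represented by some $y'\in Y(t')$ in rescaled bases of exponents $t'$ and $h-t'$, with $t'$ admissible. These bases are $u^{n_i}\mathbf e_i$ and $u^{-n_i}\mathbf f_i$, where $n=\alpha(t')-\alpha(t)\ge0$. In the original bases, the class is represented by
$$y_i=u^{pn_{i-1}+n_i}y'_i.$$
If $t_i\ge r_i$ or $n_{i-1}>0$, then clearly $y_i\in Y_i(t)$. Otherwise $t'_i=t_i-n_i<r_i$, and
$$y_i\in u^{n_i}(\mathbb Fu^{t'_i}+u^{r_i}R)\subseteq Y_i(t).$$

Next, $\partial(R^f)\subseteq Y(t)$, because $\varphi(R)\subseteq\mathbb F+u^pR$. For large $N$, the operator $z\mapsto(\nu_iu^{t_i-s_i}\varphi(z_{i-1}))_i$ is contracting on $(u^NR)^f$. So $\partial$ maps $(u^NR)^f$ bijectively onto $\prod_iu^{N+s_i}R$.

Therefore $\partial:R^f\to Y(t)$ has the same kernel and cokernel as the induced map
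$$(R/u^N)^f\longrightarrow\prod_iY_i(t)/u^{N+s_i}R.$$
The source has dimension $Nf$, the target has dimension $Nf+d$, and the kernel has dimension at most $\delta$. So the cokernel has dimension at most $d+\delta$. ∎

### 5.2 A matching lower bound

By (F1) and admissibility, we can choose crystalline lifts $\psi_1,\psi_2$ of $\chi_1,\chi_2$ such that $\psi_1\oplus\psi_2$ has type $\sigma$ and $\psi_2$ has the following weights on $S_i$.

* If $t_i\ge r_i$, it has weight $r_i$ at $\kappa_i$, weight $1$ at $t_i-r_i$ other embeddings, and weight $0$ at the remaining $s_i$.
* If $t_i<r_i$, it has weight $1$ at $t_i$ embeddings other than $\kappa_i$, and weight $0$ at the remaining $e-t_i$.

Put $\psi=\psi_1\psi_2^{-1}$. All its weights are nonzero, and they are positive exactly where $\psi_2$ has weight $0$. Hence $\dim H^1_f(G_K,E(\psi))=d$. This also shows that $d\le ef$, with equality only if $t=0$.

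Let $\Lambda\subseteq H^1(G_K,\mathcal O(\psi))$ be the preimage of $H^1_f$. It is saturated, has rank $d$, and contains all the torsion. The long exact sequence for multiplication by $\varpi$ shows that $\Lambda[\varpi]\cong H^0(G_K,\chi)$ and that $\Lambda/\varpi$ injects into $H^1(G_K,\chi)$. Its image $L_0$ therefore satisfies
$$L_0\subseteq L,\qquad\dim L_0=d+\delta.$$
Every class in $L_0$ has an upper triangular crystalline lift of type $\sigma$.

Comparing with Proposition 6 gives, for every choice of $\pi^\flat$,
$$L_0\cap\ker(\mathrm{res})=0\quad\Longrightarrow\quad L\subseteq L_0+\ker(\mathrm{res}).\tag{6}$$

**Lemma 7.** *If $\chi\neq\bar\varepsilon$, then $\mathrm{res}$ is injective. If $\chi=\bar\varepsilon$, its kernel is spanned by the Kummer class $\{\pi\}\in K^\times\otimes\mathbb F=H^1(G_K,\bar\varepsilon)$.*

*Proof.* Let $K'/K$ be the extension cut out by $\chi$ and $\bar\varepsilon$. Its Galois group $\Gamma$ has order prime to $p$, so
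$$H^1(G_K,\chi)=\big(K'^\times\otimes\mathbb F(\chi\bar\varepsilon^{-1})\big)^\Gamma.$$

Put $K'_n=K'(\pi_n)$. Suppose that $x\in K'^\times$ becomes a $p$-th power in $K'_{n+1}$. By Kummer theory, $x=\pi_n^jy^p$ with $y\in K'_n$. If $n\ge1$, the normalised valuation of $x$ in $K'_n$ is divisible by $p$, while that of $\pi_n$ is not. So $p\mid j$, and $x$ is already a $p$-th power in $K'_n$.

Descending to $n=0$, we find that $\pi$ spans the kernel of
$$K'^\times\otimes\mathbb F\to(K'K_\infty)^\times\otimes\mathbb F.$$
After the twist, $\Gamma$ acts on this line by $\chi\bar\varepsilon^{-1}$. The lemma follows. ∎

If $\chi\ne\bar\varepsilon$, then (6) gives $L=L_0$, and we are done.

### 5.3 The case $\chi=\bar\varepsilon$

The space $K^\times\otimes\mathbb F$ has dimension $ef+1+\delta$, so $L_0$ has codimension $ef+1-d$. This space is spanned by classes of uniformisers, since every unit is a quotient of two uniformisers.

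**Suppose that $d<ef$.** Choose uniformisers $\pi,\pi'$ whose classes are linearly independent modulo $L_0$. Applying (6) to each gives
$$L\subseteq(L_0+\mathbb F\{\pi\})\cap(L_0+\mathbb F\{\pi'\})=L_0,$$
as required.

**Suppose that $d=ef$.** Then $t=0$, so $\omega^h=\bar\varepsilon|_{I_K}=\prod_i\omega_i^e$. Hence $\prod_i\omega_i^{r_i-1}=1$. By uniqueness of base-$p$ expansions, either all $r_i=1$ or all $r_i=p$. Both cases are classical, and we include proofs.

**All $r_i=1$.** Choose $\pi$ with $\{\pi\}\notin L_0$, and let $c\in L$. By (6), some $c'\in L_0$ has the same restriction to $G_\infty$. We show that the resulting isomorphism of extensions is $G_K$-equivariant, so that $c=c'$. This is a case of Breuil's full faithfulness theorem [Br, Thm. 3.4.3], and the argument is of the kind used in [Oz].

Crystalline lifts of $c$ and $c'$ give good lattices $\mathfrak L,\mathfrak L'$ in the same module $M$. They also give two semilinear $G_K$-actions on $M\otimes_{k((u))}C^\flat$, both commuting with $\varphi$. Fix $g\in G_K$, and let $\Delta$ be the difference of its two actions. Put
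$$\mathfrak A=\mathfrak L\cap\mathfrak L',\qquad\mathfrak B=(\mathfrak L+\mathfrak L')\otimes_{k[[u]]}\mathcal O_C^\flat.$$
By (F3)(c), $\Delta(\mathfrak A)\subseteq x\mathfrak B$ with $x=u(\epsilon^{1/p}-1)$. Here $v(x)=1+e/(p-1)$.

Since $h_i=e$, condition (G1) shows that the span of $\varphi(\mathfrak L)$ contains $u^e\mathfrak L$, and likewise for $\mathfrak L'$. The same holds for $\mathfrak A$, because pullback along the flat map $\varphi$ preserves intersections. Thus
$$\Delta(\mathfrak A)\subseteq x\mathfrak B\quad\Longrightarrow\quad\Delta(\mathfrak A)\subseteq u^{-e}x^p\mathfrak B.$$
Since $v(x)>e/(p-1)$, iterating gives $\Delta(\mathfrak A)=0$, and hence $\Delta=0$. So $c=c'\in L_0$.

**All $r_i=p$.** We show that any $c\in K^\times\otimes\mathbb F$ lies in $L_0$ for a suitable choice of $\psi_1$. The idea of varying an unramified twist is that of [GLS14, Lem. 9.4].

By class field theory, view $\theta=\varepsilon\psi^{-1}$ as a character $K^\times\to1+\varpi\mathcal O$. It has weight $1-p$ at each $\kappa_i$, so it is nontrivial on $\mathcal O_K^\times$. Let $m$ be maximal with $\theta(\mathcal O_K^\times)\subseteq1+\varpi^m\mathcal O$. After a ramified extension of $E$, we may assume $m\ge2$. Twisting $\psi_1$ by an unramified character with trivial reduction, we can give $\theta(\pi)$ any value in $1+\varpi\mathcal O$.

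For every such choice we have $\psi\ne1,\varepsilon$. So $H^1(G_K,E(\psi))$ has dimension $ef=d$ and equals $H^1_f$. Hence $L_0$ is the image of all of $H^1(G_K,\mathcal O(\psi))$. By Tate duality, $L_0$ is the annihilator of
$$\ker\big(H^1(G_K,\mathbb F)\to H^1(G_K,(E/\mathcal O)(\theta))\big).$$
Let $n$ be maximal with $\theta\equiv1\pmod{\varpi^n}$. The long exact sequence shows that this kernel is spanned by
$$\beta=(\theta-1)/\varpi^n\bmod\varpi.$$
So $L_0$ is the kernel of the linear form $\beta$ on $K^\times\otimes\mathbb F$.

Write $c=c_0+a\{\pi\}$ with $c_0\in\mathcal O_K^\times\otimes\mathbb F$ and $a\in\mathbb F$.

* If $a=0$, take $\theta(\pi)=1+\varpi$. Then $n=1<m$, so $\beta$ kills units and $\beta(c)=0$.
* If $a\ne0$, take $\theta(\pi)=1+\varpi^mx$ with $x\in\mathcal O$. Then $n=m$ and $\beta(c)=\beta(c_0)+a\bar x$. Since $\beta(c_0)$ does not depend on $x$, we can choose $x$ so that $\beta(c)=0$.

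In both cases $c\in L_0$. This completes the proof of Theorem 1, and hence of Theorem 2. ∎
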